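# Preciseness of the Generalized Coherence Conditions via an Extremal Run

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wies characterize the implementable global protocols, over any network architecture satisfying six channel compliance facts, by four Generalized Coherence Conditions. We give a short, self-contained proof of this theorem. Earlier proofs follow a distributed execution event by event, and revise a matching protocol run along the way. We choose the run once, by minimizing a natural number.

One of the four conditions, Prefix Extensibility, appears in two inequivalent forms in the original paper. For the weaker form we prove the theorem under exactly the original hypotheses. For the stronger form we prove soundness, show that completeness is false under those hypotheses, and recover it for all networks of FIFO queues and bags.

## 1 Introduction

A global protocol lists the message exchanges of a distributed system as though each were atomic. Its participants, however, see only their own events, and the network may delay and reorder messages. The implementability problem asks whether local programs can nonetheless produce exactly the specified behavior without deadlock.

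Li and Wies [7, Theorem 5.5] answer this question for a whole class of networks at once. They show that, under six assumptions on the network, implementability is equivalent to the conjunction of Send Coherence, No Mixed Choice, Generalized Receive Coherence and Prefix Extensibility. The sets of states, participants and message values may all be infinite. Their paper outlines the proof and refers to a Rocq development, which builds on a mechanization of about 15,000 lines for peer-to-peer networks [6].

The main difficulty is to show that every trace of the projected local programs agrees with a single run of the protocol. The existing proofs [4–7] use induction on the trace. A new send event can invalidate the run found so far. One must then construct another run and show that it still accounts for the earlier events of all participants.

We avoid this induction and the repair of runs. Given the whole trace, we consider the runs in which every sender chooses as it does in the trace, and take one that leaves the fewest events outstanding. Three short cases show that the trace agrees with this run. The rest of the theorem follows by comparing two sets of finite words.

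The statement needs one clarification. Prefix Extensibility asks that a partial execution of a run can be completed. Section 7.1 of [7] describes it as requiring a completion of *some* run, whereas Definition 5.3 there requires a completion of the *same* run. We show that the theorem is false with the latter wording. We therefore take the former as the intended one, and treat both. We have not inspected the Rocq sources, and our own proof is not mechanized.

*Contributions.* This paper provides:

- a proof of the preciseness theorem from the six original facts, using no earlier results (§5);
- a proof that the same-run form is also sound, and a three-message counterexample to its completeness (§6);
- a seventh fact, valid for all five architectures studied in [7], under which the same-run form is precise as well (§6).

## 2 Motivating Example

Suppose $p$ sends $q$ any number of messages $\mathsf{go}$ and may then send $\mathsf{stop}$, after which $r$ sends a message to $s$. Call these three exchanges $a$, $b$ and $c$. The maximal traces of the protocol are $a^nbc$ and $a^\omega$. Write $a^!$ and $a^?$ for the send and the receive of $a$.

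Since $r$ and $s$ never hear from the others, they can run ahead, as in $w=c^!\,c^?\,a^!$.

*Following the trace.* The first two events of $w$ are explained by the run $bc$. The third contradicts the very first step of that run. An inductive proof must switch to a run such as $abc$, and justify the events of $r$ and $s$ again on the new branch.

*Choosing the run once.* The word $w$ records that the first choice of $p$ is $a$, so we discard all runs that begin with $b$. This alone is not enough, because $a^n$ leaves two events of $w$ outstanding however large $n$ is. Minimizing the number of outstanding events over the remaining runs yields some $a^nbc$ with $n\ge1$, which explains all of $w$. Lemma 5.5 shows that this recipe always works.

## 3 Preliminaries

*Words.* We write $u\le v$ if $u$ is a prefix of $v$, and $u<v$ if it is a proper prefix. Two words are *comparable* if one is a prefix of the other. The number of occurrences of a letter $x$ in $w$ is $|w|_x$.

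*Exchanges and events.* Fix arbitrary sets of participants and message values. An *exchange* $a=p\to q:m$ has a sender $p$, a receiver $q$ and a value $m$. As usual $p\neq q$, and we say that $a$ *involves* $p$ and $q$. It splits into the *send* $a^!$, an event of $p$, and the *receive* $a^?$, an event of $q$. The homomorphism $\mathrm{split}$ maps $a$ to $a^!a^?$.

*Projections.* For a word $w$ of events, $w_p$ is the subsequence of events of $p$. For a word $\rho$ of exchanges, put $\rho_p=\mathrm{split}(\rho)_p$. We say that $w$ *agrees with* $\rho$, written $w\sqsubseteq\rho$, if $w_p\le\rho_p$ for all $p$. It *completes* $\rho$ if $w_p=\rho_p$ for all $p$.

*Global protocols.* A *protocol* $\mathcal S$ is a labeled transition system (LTS) over exchanges, with an initial state and a set of final states, that has three properties.

- *Sink finality:* no transition leaves a final state.
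- *Sender-driven choice:* the transitions leaving a state have distinct labels and a common sender.
- *Deadlock freedom:* some transition leaves each reachable non-final state.

A path from the initial state is determined by its trace. By a *run* we mean a finite trace. The language $\mathcal L(\mathcal S)$ consists of the runs ending in a final state and the infinite traces. Every run is a prefix of a word in $\mathcal L(\mathcal S)$. For a run $\alpha$, the protocol $\mathcal S_\alpha$ is $\mathcal S$ restarted in the state reached by $\alpha$.

## 4 Implementability over a network architecture

We restate the model of [7, §4] in terms of words.

*Networks.* A *network architecture* assigns a channel to each sender–receiver pair. It also specifies a set of buffer contents, an empty content, and partial operations that insert and remove a message tagged with its sender and receiver. The event $a^!$ inserts $a$ into its channel, and $a^?$ removes it.

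A finite or infinite word of events is *compliant* if, starting with all channels empty, each of its operations is defined. Prefixes of compliant words are compliant. A finite compliant word is *matched* if it leaves all channels empty. Hence:

$$\text{if $u$ is matched, then $uv$ is compliant if and only if $v$ is.}\tag{1}$$

*Implementations.* A *communicating LTS* $\mathcal T$ has, for each participant $p$, a deterministic LTS $T_p$ over the events of $p$. Its *traces* are the compliant words $w$ such that each $w_p$ is a trace of $T_p$. A finite trace $w$ is *final* if it is matched and each $w_p$ leads to a final state of $T_p$.

The language $\mathcal L(\mathcal T)$ consists of the final traces and the infinite traces. We call $\mathcal T$ *deadlock-free* if every finite non-final trace is a proper prefix of another trace.

*Protocol semantics.* An *execution* of $\mathcal S$ is a compliant word, finite or infinite, that completes a word of $\mathcal L(\mathcal S)$. Let $\mathrm{Pre}(\mathcal S)$ be the set of finite prefixes of executions. The semantics $\mathcal C(\mathcal S)$ consists of the finite executions and the infinite words whose finite prefixes all lie in $\mathrm{Pre}(\mathcal S)$.

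Every execution lies in $\mathcal C(\mathcal S)$, so the finite prefixes of words in $\mathcal C(\mathcal S)$ are exactly $\mathrm{Pre}(\mathcal S)$. Every word of $\mathrm{Pre}(\mathcal S)$ agrees with a run, namely a long enough prefix of the trace being completed.

**Definition 4.1 (Implementability).** A protocol $\mathcal S$ is *implementable* if some deadlock-free communicating LTS $\mathcal T$ satisfies $\mathcal L(\mathcal T)=\mathcal C(\mathcal S)$.

## 5 Characterization of implementability

The assumptions on the network are those of [7, Appendix A.1].

**Definition 5.1 (Channel compliance facts).** For all finite compliant words $w$, finite words of exchanges $\alpha,\beta$, and exchanges $a,b$:

- **F1.** $wa^!$ is compliant.
- **F2.** $|w|_{a^?}\le|w|_{a^!}$.
- **F3.** $\mathrm{split}(\alpha)$ is compliant.
- **F4.** If $w$ completes $\alpha$, then $w$ is matched.
- **F5.** If $wa^?$ is compliant, so is $wb^!a^?$.
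- **F6.** Let $q$ be the receiver of $a$. If $w\sqsubseteq\alpha\beta$, $w_q=\alpha_q$ and $wa^?$ is compliant, then there is $w'\sqsubseteq\beta$ such that $w'_q=\varepsilon$ and $w'a^?$ is compliant.

We assume these facts throughout the section. By F3 and F4, $\mathrm{split}(\alpha)$ is matched, so (1) applies to it. Moreover,

$$\text{a compliant word that completes a run lies in }\mathrm{Pre}(\mathcal S).\tag{2}$$

Indeed, let $w$ complete the run $\rho$, and choose $\rho\beta\in\mathcal L(\mathcal S)$. Then $w\,\mathrm{split}(\beta)$ is an execution by F3, F4 and (1).

*Local views.* A *view* of $p$ is a word $\rho_p$ where $\rho$ is a run. An exchange contributes at most one event to $p$, so prefixes of views are views.

An event $x$ of $p$ is *locally enabled* at a run $\alpha$ if $\alpha_px$ is a view of $p$. Equivalently, there is a run $\alpha'a$ with $\alpha'_p=\alpha_p$ and $a_p=x$. Pairs of states reached by runs with $\alpha'_p=\alpha_p$ are exactly those called *simultaneously reachable* for $p$ in [5, 7]. The conditions of those papers therefore read as follows.

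**Definition 5.2 (Generalized Coherence Conditions).** For every run $\alpha$:

- **Send Coherence (SC).** If $a^!$ is locally enabled at $\alpha$, there is a run $\alpha\gamma a$ in which $\gamma$ does not involve the sender of $a$.
- **No Mixed Choice (NMC).** No participant has both a send and a receive locally enabled at $\alpha$.
- **Generalized Receive Coherence (GRC).** Let $\alpha b$ be a run, where $b$ has sender $r$ and receiver $q$. Let $a^?\ne b^?$ be a receive of $q$ that is locally enabled at $\alpha$. Then there is no $v\in\mathrm{Pre}(\mathcal S_\alpha)$ such that $v_q=\varepsilon$, $b^!\le v_r$ and $va^?$ is compliant.
- **Prefix Extensibility (PE).** Every compliant word that agrees with $\alpha$ lies in $\mathrm{Pre}(\mathcal S)$.

By (2), PE says precisely that such a word extends to a compliant word completing some finite or infinite trace of $\mathcal S$.

**Theorem 5.3 (Preciseness, Li and Wies).** *Over a network architecture satisfying F1–F6, a protocol is implementable if and only if it satisfies SC, NMC, GRC and PE.*

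Let $\mathrm{Loc}(\mathcal S)$ be the set of finite compliant words $w$ such that each $w_p$ is a view of $p$. It contains every compliant word that agrees with a run, and hence contains $\mathrm{Pre}(\mathcal S)$. Both directions of the proof pass through the reverse inclusion.

### 5.1 Finding a run

We first record a consequence of sender-driven choice.

**Lemma 5.4 (Cancellation).** *Let $\alpha$ be a run.*

1. *If $\rho\in\mathcal L(\mathcal S)$, and $\alpha_p$ and $\rho_p$ are comparable for all $p$, then $\alpha\le\rho$.*
2. *If $\mathrm{split}(\alpha)\,v\in\mathrm{Pre}(\mathcal S)$, then $v\in\mathrm{Pre}(\mathcal S_\alpha)$.*

*Proof.* For the first part, sink finality excludes $\rho<\alpha$. So if $\alpha\not\le\rho$, then $\gamma a\le\alpha$ and $\gamma b\le\rho$ for some $\gamma$ and $a\ne b$. These two exchanges have a common sender $p$. Then $\gamma_pa^!\le\alpha_p$ and $\gamma_pb^!\le\rho_p$, contradicting comparability.

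For the second part, let $\mathrm{split}(\alpha)\,vu$ be an execution completing $\rho\in\mathcal L(\mathcal S)$. By the first part, $\rho=\alpha\beta$ with $\beta\in\mathcal L(\mathcal S_\alpha)$. The word $vu$ completes $\beta$, and it is compliant by (1). ∎

Say that a run $\rho$ *obeys* a word $w$ if, for every prefix $\alpha b$ of $\rho$, the sender $p$ of $b$ satisfies

$$\alpha_p<w_p\quad\Longrightarrow\quad\alpha_p\,b^!\le w_p .$$

Thus a sender must follow $w$ whenever $w$ records its next event. Receivers are unconstrained. The empty run obeys every word.

**Lemma 5.5 (Extremal run).** *Assume SC, NMC, GRC and PE, and let $w\in\mathrm{Loc}(\mathcal S)$. Every run that obeys $w$ extends to a run $\rho$ with $w\sqsubseteq\rho$. In particular, $w$ agrees with some run.*

*Proof.* Among the runs that extend the given one and obey $w$, choose $\rho$ to minimize the *deficit*

$$d(\rho)=\sum_p\max\bigl(0,\ |w_p|-|\rho_p|\bigr),$$

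a natural number at most $|w|$. Call $p$ *behind* if $|\rho_p|<|w_p|$. Extending $\rho$ by a word that involves such a participant lowers the deficit.

*Claim.* There is no run $\rho\beta$ in which $\beta$ involves a participant that is behind.

Otherwise, let $\rho\gamma b$ be a shortest one. No sender in $\gamma$ is behind, so $\rho\gamma$ obeys $w$. The run $\rho\gamma b$ has a smaller deficit than $\rho$, so it does not obey $w$. Hence the sender $p$ of $b$ satisfies $(\rho\gamma)_p\,x\le w_p$ for some event $x$. In particular, $p$ is behind.

Both $x$ and $b^!$ are locally enabled at $\rho\gamma$, so $x$ is a send $a^!$ by NMC. By SC there is a run $\rho\gamma\delta a$ in which $\delta$ does not involve $p$. Every exchange that can directly follow $\rho\gamma$ has sender $p$, so $\delta=\varepsilon$. Now $\rho\gamma a$ obeys $w$ and has a smaller deficit than $\rho$. This contradiction proves the claim.

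Suppose $w\not\sqsubseteq\rho$. Let $vx$ be the shortest prefix of $w$ that does not agree with $\rho$, where $x$ is an event of $q$. Then $v\sqsubseteq\rho$ and $v_qx\not\le\rho_q$. So either $v_q=\rho_q$, or we can write $\rho=\alpha b\beta$ where $\alpha_q=v_q$, the exchange $b$ involves $q$, and $b_q\neq x$.

*Case 1: $v_q=\rho_q$.* Then $q$ is behind and $x$ is locally enabled at $\rho$. If $x$ is a send, SC contradicts the claim. If $x=a^?$, then $|vx|_{a^?}=|\rho|_a+1$ and $|vx|_{a^!}\le|\rho|_a$, contradicting F2.

*Case 2: $q$ is the sender of $b$.* We have $\alpha_qx\le w_q$, and $\rho$ obeys $w$. Hence $x=b^!$, a contradiction.

*Case 3: $q$ is the receiver of $b$.* Let $r$ be the sender of $b$. Both $x$ and $b^?$ are locally enabled at $\alpha$, so by NMC, $x$ is a receive $a^?\ne b^?$. By F6 there is a word $v'$ such that

$$v'\sqsubseteq b\beta,\qquad v'_q=\varepsilon,\qquad v'a^?\text{ is compliant.}$$

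If $v'_r=\varepsilon$, replace $v'$ by $v'b^!$. This preserves all three properties, the last by F5. In either case we now have $b^!\le v'_r$.

The word $\mathrm{split}(\alpha)\,v'$ is compliant by (1) and agrees with $\rho$, so it lies in $\mathrm{Pre}(\mathcal S)$ by PE. Lemma 5.4 gives $v'\in\mathrm{Pre}(\mathcal S_\alpha)$, contradicting GRC. ∎

### 5.2 Soundness

Assume the four conditions. Lemma 5.5 and PE give $\mathrm{Loc}(\mathcal S)=\mathrm{Pre}(\mathcal S)$.

Let the states of $T_p$ be the views of $p$, with initial state $\varepsilon$ and a transition $u\xrightarrow{x}ux$ for each view $ux$. Its final states are the words $\rho_p$ for finite $\rho\in\mathcal L(\mathcal S)$. The set of finite traces of $\mathcal T$ is then $\mathrm{Loc}(\mathcal S)=\mathrm{Pre}(\mathcal S)$. Hence $\mathcal L(\mathcal T)$ and $\mathcal C(\mathcal S)$ have the same infinite words.

Every finite execution is a final trace, by F4. A finite non-final trace is therefore a proper prefix of an execution, so $\mathcal T$ is deadlock-free.

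It remains to show that every final trace $w$ is an execution. If it is not, then $wx\in\mathrm{Pre}(\mathcal S)$ for some event $x$, say of $p$. As $w$ is matched, the one-letter word $x$ is compliant by (1), so $x$ is a send by F2. As $w$ is final, $w_p=\rho_p$ for some finite $\rho\in\mathcal L(\mathcal S)$. Thus $x$ is locally enabled at $\rho$, and SC yields a run properly extending $\rho$. This contradicts sink finality. ∎

### 5.3 Completeness

Let $\mathcal T$ implement $\mathcal S$. By deadlock freedom, each finite trace of $\mathcal T$ is a prefix of a word in $\mathcal L(\mathcal T)=\mathcal C(\mathcal S)$. So the finite traces of $\mathcal T$ are exactly $\mathrm{Pre}(\mathcal S)$.

By F3 and (2), these include $\mathrm{split}(\rho)$ for every run $\rho$. Hence every view of $p$ is a trace of $T_p$, and every word of $\mathrm{Loc}(\mathcal S)$ is a trace of $\mathcal T$. We conclude that $\mathrm{Loc}(\mathcal S)\subseteq\mathrm{Pre}(\mathcal S)$. This proves PE, and it also gives:

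> $(*)$ Let $\alpha$ be a run, and $u$ a compliant word such that $\alpha_pu_p$ is a view of $p$ for all $p$. Then $u\sqsubseteq\beta$ for some run $\alpha\beta$.

Indeed, $\mathrm{split}(\alpha)\,u\in\mathrm{Loc}(\mathcal S)$ by (1), so $u\in\mathrm{Pre}(\mathcal S_\alpha)$ by Lemma 5.4.

*Send Coherence.* Let $a^!$ be locally enabled at $\alpha$. Apply $(*)$ to $u=a^!$, which is compliant by F1. The first exchange of $\beta$ that involves the sender of $a$ is then $a$, as required.

*The other two conditions.* If GRC or NMC fails, there are

- a run $\alpha b$, where $b$ has sender $r$ and receiver $q$;
- an event $x\ne b^?$ of $q$ that is locally enabled at $\alpha$; and
- a word $v$ that agrees with a run of $\mathcal S_\alpha$, such that $v_q=\varepsilon$, $b^!\le v_r$ and $vx$ is compliant.

For GRC this is immediate. For NMC, let a send $x$ and a receive $b^?$ of $q$ be locally enabled at $\alpha$. This depends only on $\alpha_q$, so we may choose $\alpha$ such that $\alpha b$ is a run. Then take $v=b^!$ and use F1.

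Applying $(*)$ to $u=vx$ gives a run $\alpha\beta$ with $vx\sqsubseteq\beta$. The first exchange of $\beta$ has sender $r$ by sender-driven choice, and it equals $b$ because $b^!\le\beta_r$. So $\beta_q$ begins with $b^?$. But it also begins with $(vx)_q=x$, a contradiction. This completes the proof of Theorem 5.3. ∎

## 6 Relating the two forms of Prefix Extensibility

Definition 5.3 of [7] displays the following condition.

- **Same-run Prefix Extensibility (PE⁼).** Every compliant word that agrees with a run $\rho$ extends to a compliant word that completes $\rho$.

By (2), PE⁼ implies PE. The soundness direction of Theorem 5.3 therefore holds with PE⁼ under F1–F6. The completeness direction does not.

**Proposition 6.1.** *There are a network architecture satisfying F1–F6 and a protocol that is implementable over it but violates PE⁼.*

In the counterexample, a later message unblocks earlier ones. The following fact excludes this behavior.

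- **F7.** If a finite compliant word agrees with $\alpha\beta$, then keeping only the first $|\alpha_p|$ events of each participant $p$ (all of them, if there are fewer) leaves a compliant word.

**Theorem 6.2.** *Over a network architecture satisfying F1–F7, a protocol is implementable if and only if it satisfies SC, NMC, GRC and PE⁼.*

**Lemma 6.3.** *An architecture in which each channel is an unbounded FIFO queue or bag satisfies F1–F7, whatever its topology.*

The proofs are in Appendix A. In particular, both forms of the characterization hold for peer-to-peer, mailbox, senderbox, monobox and bag networks.

## 7 Related Work

*Coherence conditions.* Theorem 5.3, the facts F1–F6, GRC and Prefix Extensibility are due to Li and Wies [7]. SC and NMC come from the peer-to-peer characterization of Li, Stutz, Wies and Zufferey [5], which generalizes their result for multiparty session types [4]. Li and Wies [6] mechanized that characterization and simplified parts of its proof.

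*Proof techniques.* Proving soundness through agreement with a single run goes back to [8, 4]. The implementation in §5.2 is the tree-shaped form of the canonical implementation of [5]. The use of F6 in Case 3, the witness words in §5.3, and the observation behind Lemma 5.4 all follow the outline in [7]. What we add is the extremal choice of an obedient run, which replaces the induction on traces and its send-extension argument, together with the results of §6.

*Other realizability results.* The equality $\mathrm{Loc}(\mathcal S)=\mathrm{Pre}(\mathcal S)$ is a closure condition of the kind that Alur, Etessami and Yannakakis [1] introduced for safe realizability of message sequence charts. Di Giusto, Lozes and Urso [2] study realizability across communication models through complementation of global types. Li and Stutz [3] treat rendezvous communication, which F1 excludes.

## 8 Conclusion

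The preciseness of the Generalized Coherence Conditions rests on one fact: a compliant word made of local views agrees with any obedient run of least deficit. Its proof never reorders events, and it needs no finiteness assumption on the protocol. Under F1–F6, Prefix Extensibility must allow the completion of some run. For networks of queues and bags, it may equally demand the same run.

## References

[1] R. Alur, K. Etessami and M. Yannakakis. Inference of Message Sequence Charts. *IEEE Trans. Software Eng.* 29(7):623–633, 2003.

[2] C. Di Giusto, É. Lozes and P. Urso. On the Impact of the Communication Model on Realisability. arXiv:2512.05609, 2025.

[3] E. Li and F. Stutz. Global Protocols under Rendezvous Synchrony: From Realizability to Type Checking. arXiv:2602.09197, 2026.

[4] E. Li, F. Stutz, T. Wies and D. Zufferey. Complete Multiparty Session Type Projection with Automata. *CAV 2023*, LNCS 13966, 350–373.

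[5] E. Li, F. Stutz, T. Wies and D. Zufferey. Characterizing Implementability of Global Protocols with Infinite States and Data. *Proc. ACM Program. Lang.* 9 (OOPSLA), 2025. arXiv:2411.05722.

[6] E. Li and T. Wies. Certified Implementability of Global Multiparty Protocols. *ITP 2025*, LIPIcs 352, 15:1–15:20.

[7] E. Li and T. Wies. Implementability of Global Distributed Protocols modulo Network Architectures. arXiv:2602.10320, February 2026.

[8] R. Majumdar, M. Mukund, F. Stutz and D. Zufferey. Generalising Projection in Asynchronous Multiparty Session Types. *CONCUR 2021*, LIPIcs 203.

## A Appendix: Proofs for §6

*Proof of Lemma 6.3.* Insertion is total, which gives F1. A receive consumes exactly one previously inserted copy of its message, which gives F2 and F4. A message alone in its channel can be removed, which gives F3. Insertion never disables a removal, which gives F5.

For F6 and F7, let $w\sqsubseteq\alpha\beta$ be compliant. For each exchange $e$, call the $k$-th occurrence of $e^!$ or of $e^?$ *old* if $k\le|\alpha|_e$, and *new* otherwise. The old events of $w$ are exactly those among the first $|\alpha_p|$ events of each $p$.

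The $k$-th $e^?$ removes the copy inserted by the $k$-th $e^!$; for bags we adopt this as a convention. So erasing all old events, or all new events, erases whole messages. In a queue or a bag, this cannot block any remaining receive.

Erasing the new events of $w$ proves F7. In the setting of F6, the last event of $wa^?$ is new because $w_q=\alpha_q$. Erasing the old events of $wa^?$ then gives the required $w'a^?$. ∎

*Proof of Proposition 6.1.* Take participants $p,q,r$ and values $0,\star$. Each participant has one mailbox, a list of the messages addressed to it. Insertion appends to the list. Removal deletes the first copy of a message that is present. It is allowed exactly when that copy is at the head or the list contains a message with value $\star$.

F1–F5 hold for the reasons given in the previous proof. For F6, again erase the old events of $wa^?$. When a participant $s$ performs a new receive, it has already performed all of $\alpha_s$, so its mailbox contains no old message. At that moment the mailbox has the same content with or without the old events. Hence every new receive remains allowed, and F6 holds.

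Let $\mathcal S$ have the single maximal trace $abc$, where

$$a=p\to q:0,\qquad b=r\to q:0,\qquad c=r\to q:\star .$$

Let $T_p$, $T_r$ and $T_q$ be the straight-line systems accepting $a^!$, $b^!c^!$ and $a^?b^?c^?$. There are no infinite traces, and by F4 the final traces are exactly the executions.

An outstanding send is always possible. Once all three sends have happened, $c$ stays in the mailbox of $q$ until the last receive, so the next outstanding receive is possible too. Thus $\mathcal T$ is deadlock-free and implements $\mathcal S$.

The compliant word $b^!a^!$ agrees with the run $ab$. Its only extension completing $ab$ is $b^!a^!a^?b^?$. This word is not compliant, because $a$ sits behind $b$ and no $\star$ is present. So PE⁼ fails. ∎

*Proof of Theorem 6.2.* By Theorem 5.3, it suffices to derive PE⁼ from SC, NMC, GRC and PE. Let a compliant word $w$ agree with a run $\rho$. Such words have length at most $2|\rho|$, so after extending $w$ we may assume that no compliant $wx$ agrees with $\rho$.

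Put $Q=\{q: w_q<\rho_q\}$, and suppose that $Q$ is nonempty. By F1, for each $q\in Q$ the event following $w_q$ in $\rho_q$ is a receive.

By PE, there is an execution $wu$ completing some $\sigma\in\mathcal L(\mathcal S)$. Suppose $u$ contains no event of a member of $Q$. Then $\sigma_q<\rho_q$ for $q\in Q$, and $\rho_p\le\sigma_p$ for $p\notin Q$. Lemma 5.4 gives $\rho\le\sigma$, contradicting $\sigma_q<\rho_q$. So $wu$ has a prefix $w'=wu'x$, where $x$ is the first event in $u$ of a member of $Q$. Note that $w'\in\mathrm{Loc}(\mathcal S)$.

The run $\rho$ obeys $w'$. To see this, let $\alpha b\le\rho$, and let $p$ be the sender of $b$.

- If $\alpha_p<w_p$, then $\alpha_pb^!\le w_p\le w'_p$, because $w_p\le\rho_p$.
- Otherwise $w_p\le\alpha_p<\rho_p$, so $p\in Q$. The event following $w_p$ in $\rho_p$ is a receive, so $|\alpha_p|\ge|w_p|+1\ge|w'_p|$, and nothing is required.

By Lemma 5.5, $w'\sqsubseteq\rho\beta$ for some $\beta$. Keeping only the first $|\rho_p|$ events of each $p$ turns $w'$ into $wx$. This word agrees with $\rho$ and is compliant by F7, contrary to the choice of $w$. Hence $Q$ is empty, and $w$ completes $\rho$. ∎
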